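\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\let\phi\varphi
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title[Higher Weierstrass points]{Multiplicity One and Independence for Higher Weierstrass Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
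\subjclass[2020]{Primary: 14H55; Secondary: 11G10, 14K12, 03C20}

\begin{abstract}
Given a complex curve $C$ of genus at least two and a line bundle $L$ of positive degree, we prove that all but finitely many points of $C$ are Weierstrass points of at most one power of $L$, and then have weight one. This strengthens a theorem of Silverman and Voloch. The same holds for all line bundles of large degree in a finite-rank subgroup of $\Pic(C)$, with the number of exceptions bounded in terms of $C$ and the rank. We also prove that, outside a finite set, any fixed number of Weierstrass points in distinct $\Aut(C)$-orbits have linearly independent images under a correspondence to an abelian variety. The proofs rest on the recently proved abelian Zilber--Pink conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}
Let $C$ be a smooth projective complex curve of genus $g\ge 2$. Let $L$ be a line bundle on $C$ and put $m=h^0(L)$. At a point $x\in C$, the nonzero sections of $L$ vanish to $m$ distinct orders $a_0<\dots<a_{m-1}$, and the \emph{weight} of $x$ is $w_L(x)=\sum_j(a_j-j)$. The points of positive weight are the \emph{Weierstrass points} of $L$. They form a finite set $W(L)$, and Pl\"ucker's formula gives
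\begin{equation}\label{eq:plucker}
\sum_{x\in C}w_L(x)=m\bigl(\deg L+(m-1)(g-1)\bigr).
\end{equation}
This equals $gm^2$ when $\deg L\ge 2g-1$. The classical higher Weierstrass points are those of the powers of the canonical bundle.

Mumford \cite{Mum75} proposed the sets $W(L^n)$ as a substitute in higher genus for the $n$-torsion of an elliptic curve. Their union is dense by Olsen \cite{Ols72}, they are equidistributed by Neeman \cite{Nee84}, and their heights were studied by Burnol \cite{Bur92}. However, a torsion point is $n$-torsion for infinitely many $n$, whereas Silverman and Voloch \cite{SV91} proved that only finitely many points of $C$ lie in infinitely many of the $W(L^n)$. Their theorem leaves open whether infinitely many points can lie in two of these sets, or have weight at least two in one of them. We show that neither happens on any curve.

Our main theorem allows $L$ to range over a group of finite rank. The rank of an abelian group $\Gamma$ means $\dim_\Q(\Gamma\otimes\Q)$.

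\begin{defn}
Let $\Gamma\subset\Pic(C)$ be a subgroup and let $d\ge1$. The \emph{total weight} of $x\in C$ is the possibly infinite sum
\[
w_{\Gamma,d}(x)=\sum_{L\in\Gamma,\ \deg L\ge d}w_L(x).
\]
\begin{itemize}
\item We call $x$ a \emph{$(\Gamma,d)$-Weierstrass point} if $w_{\Gamma,d}(x)\ge1$.
\item We call such a point \emph{multiple} if $w_{\Gamma,d}(x)\ge2$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:main}
For every $r\ge1$ there is an integer $c=c(C,r)$ such that, for every subgroup $\Gamma\subset\Pic(C)$ of rank at most $r$, there are at most $c$ multiple $(\Gamma,c)$-Weierstrass points.
\end{thm}

For example, if $C$ is defined over a number field $K$, then $\Gamma$ may consist of all line bundles defined over $K$ together with all their roots. Some lower bound on the degree is necessary. If $f\colon C\to E$ is a double cover of an elliptic curve and $g\ge4$, then the points of $f^{-1}(t)$ are Weierstrass points of both $f^*\OO(t)$ and $f^*\OO(2t)$. As $t$ runs over the torsion points of $E$, these bundles generate a group of rank one.

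The arithmetic input to all of our theorems is the Zilber--Pink conjecture for abelian varieties. It is proved over $\overline{\Q}$ in the preprint \cite{OAI26}, and the complex case follows by the work of Barroero and Dill \cite{BD22}. A point lying in two sets $W(L)$ gives an unlikely intersection on $C\times\Theta\times\Theta$, where $\Theta$ is the theta divisor. Zilber--Pink confines these intersections to a proper closed subset, but that subset could still dominate $C$. Most of our work goes into excluding this, by classifying the linear relations that can hold along a sequence of such points. For the uniformity in $\Gamma$ we follow Zilber \cite{Zil02} in reading the conjecture as a predimension inequality in the sense of Hrushovski \cite{Hru93}. Our constants are ineffective.

The first consequence of Theorem \ref{thm:main} answers the two questions above, uniformly in $L$.

\begin{cor}\label{cor:powers}
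There is an integer $c(C)$ such that, for every line bundle $L$ of positive degree, all but at most $c(C)$ points $x\in C$ satisfy
\[
\sum_{n\ge1}w_{L^n}(x)\le1.
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to the group generated by $L$. Fewer than $c(C,1)$ positive powers of $L$ have degree less than $c(C,1)$, and \eqref{eq:plucker} bounds the number of their Weierstrass points independently of $L$.
\end{proof}

If $L(-(\deg L)x)$ is torsion, then the sum above is infinite. Thus Corollary \ref{cor:powers} contains Raynaud's theorem \cite{Ray83} for curves in their Jacobians. It also determines the number of distinct Weierstrass points up to a periodic term.

\begin{cor}\label{cor:count}
If $L$ has positive degree $d$, then there is a periodic function $\rho\colon\Z\to\Z_{\ge0}$ such that
\[
\#W(L^n)=g(nd-g+1)^2-\rho(n)
\]
for all sufficiently large $n$.
\end{cor}

We next consider linear relations. Let $G$ be a nonzero complex abelian variety. Let $V\subset C\times G$ be an irreducible curve which dominates $C$ and whose image in $G$ lies in no translate of a proper abelian subvariety. As in \cite{PT22}, we call $v$ a \emph{$V$-image} of $x$ if $(x,v)\in V$. The following is an analogue for Weierstrass points of the theorems of Buium--Poonen \cite{BP09} and Pila--Tsimerman \cite{PT22} on CM points.

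\begin{thm}\label{thm:indep}
For all $r,s\ge1$ there is an integer $c=c(C,G,V,r,s)$ with the following property. Let $\Gamma\subset\Pic(C)$ and $\Lambda\subset G(\C)$ be subgroups of rank at most $r$. Then there is a set $S\subset C$ of at most $c$ points such that, if $x_1,\dots,x_s\notin S$ are $(\Gamma,c)$-Weierstrass points in distinct $\Aut(C)$-orbits, with $V$-images $v_1,\dots,v_s$, then
\[
\lambda_1v_1+\dots+\lambda_sv_s\notin\Lambda
\qquad\text{for all nonzero }(\lambda_1,\dots,\lambda_s)\in\End(G)^s.
\]
\end{thm}

\begin{cor}\label{cor:pic}
Let $L$ have positive degree and let $s\ge1$. Outside a set of at most $c(C,s)$ points, any $s$ points $x_1,\dots,x_s$ of $\bigcup_nW(L^n)$ in distinct $\Aut(C)$-orbits give linearly independent classes $\OO(x_1),\dots,\OO(x_s),L$ in $\Pic(C)\otimes\Q$.
\end{cor}

The condition on the orbits cannot be dropped, as a pair of points exchanged by a hyperelliptic involution shows when $L$ is canonical.

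The method also applies to divisors other than $\Theta$. We write $mX$ for the image of $X$ under multiplication by $m$, and we identify tangent spaces by translation.

\begin{thm}\label{thm:divisor}
Let $A$ be a complex abelian variety of dimension at least two. Let $X\subset A$ be an irreducible curve lying in no translate of a proper abelian subvariety, and let $D\subset A$ be an ample prime divisor. Let $M$ be the set of integers $m\ge1$ with $mX\not\subset D$. Then for all but finitely many $x\in X$ there is at most one $m\in M$ with $mx\in D$, and for this $m$ the points $x\in X$ and $mx\in D$ are smooth and $T_xX\not\subset T_{mx}D$.
\end{thm}

Points of one curve with a multiple on another curve, in a group of dimension at least three, were studied by Bays and Habegger \cite{BH15} for tori and by Barroero, Dill and K\"uhne \cite{BDK26} for abelian varieties. There a single incidence is already unlikely, while in Theorem \ref{thm:divisor} it is expected. Tangencies between a curve and algebraic subgroups are treated in \cite{MM23} and \cite{BCO26}.

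\subsection{Organization of the paper}
Section 2 relates weights to the theta divisor and derives the form of the Zilber--Pink theorem that we use. Section 3 contains a dimension estimate for quotients of $X\times D$. In Section 4 we classify the relations between Weierstrass points and deduce Theorem \ref{thm:main}. The remaining statements are proved in Section 5.

\section{Weierstrass points and the Zilber--Pink theorem}

Subvarieties are closed and irreducible. Algebraic subgroups need not be connected.

\subsection{Weights and the theta divisor}\label{sec:weights}
Let $\Theta\subset\Pic^{g-1}(C)$ be the divisor of effective classes. Suppose that $\deg L\ge2g-1$, so that $m=h^0(L)=\deg L-g+1\ge g$. Then $x\in W(L)$ exactly when $a_{m-1}\ge m$, that is, when $L(-mx)\in\Theta$. The weight can be read off from the same class.

\begin{lem}\label{lem:weight}
Define an upper semicontinuous function on $C\times\Pic^{g-1}(C)$ by
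\[
\omega(x,E)=\sum_{j=1}^{g-1}h^1(E(jx))+\sum_{j=0}^{g-1}h^0(E(-jx)).
\]
If $\deg L\ge2g-1$, then $w_L(x)=\omega(x,L(-mx))$. Moreover, $\omega=1$ on a dense open subset of $C\times\Theta$.
\end{lem}

\begin{proof}
We have $\sum_ja_j=\sum_{j\ge1}h^0(L(-jx))$, and Riemann--Roch gives $h^0(L(-jx))=m-j+h^1(L(-jx))$. Hence
\[
w_L(x)=\sum_{j=1}^{m-1}h^1(L(-jx))+\sum_{j\ge m}h^0(L(-jx)).
\]
Discarding the terms that vanish for reasons of degree gives the first assertion. For general $(x,E)\in C\times\Theta$, the class $E(x)$ is represented by $g$ general points. So $h^1(E(x))=0$, $h^0(E)=1$ and $h^0(E(-x))=0$, which gives $\omega(x,E)=1$.
\end{proof}

Fix a point $o\in C$ and let $J=\Pic^0(C)$. Define a homomorphism $\kappa\colon\Pic(C)\to J$ by $\kappa(L)=L(-(\deg L)o)$. We identify $C$ with its image under $x\mapsto\kappa(\OO(x))$, and $\Theta$ with $\kappa(\Theta)$. To a Weierstrass point $x$ of $L$, with $\deg L\ge 2g-1$, we attach the \emph{residual point} $y=\kappa(L(-mx))\in\Theta$. It satisfies
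\begin{equation}\label{eq:residual}
mx+y=\kappa(L).
\end{equation}
The triple $(m,x,y)$ determines $L$.

\subsection{Subvarieties of abelian varieties}
In this subsection the ground field is algebraically closed of characteristic zero. For a subvariety $Z$ of an abelian variety $A$, let $B(Z)$ be the smallest abelian subvariety having a translate that contains $Z$. The formation of $B(Z)$ commutes with products and with homomorphisms. We say that $Z$ \emph{generates} $A$ if $B(Z)=A$.

Suppose that $\dim A\ge2$ and that $D\subset A$ is an ample prime divisor. Then $D$ generates $A$ and has finite stabilizer. Since $D$ meets every curve, $Y+D=A$ for every subvariety $Y$ of positive dimension. Applying this to a component of $\beta^{-1}Y$, we get
\begin{equation}\label{eq:ample}
Y+\beta D=A\qquad\text{for every isogeny }\beta\colon A\to A\text{ and }\dim Y>0.
\end{equation}

\begin{lem}\label{lem:stab}
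Let $Y\subset A$ be a subvariety of positive dimension with finite stabilizer, and let $\alpha\colon A\to A$ be an isogeny.
\begin{itemize}
\item[(a)] For $y$ in a dense open subset of $Y$, the fiber of $Y\to\alpha Y$ through $y$ is $y+(\Stab(Y)\cap\ker\alpha)$.
\item[(b)] We have $\Stab(\alpha Y)=\alpha\Stab(Y)$.
\item[(c)] If $e,e'\ge1$ and $eY$ is a translate of $e'Y$, then $e=e'$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), remove the proper closed subsets $Y\cap(Y-t)$ with $t\in\ker\alpha$ and $t\notin\Stab(Y)$.

For (b), suppose that $\alpha a$ stabilizes $\alpha Y$. Then $Y+a\subset Y+\ker\alpha$, so $Y+a=Y+t$ for some $t\in\ker\alpha$. Thus $\alpha a=\alpha(a-t)\in\alpha\Stab(Y)$. The other inclusion is clear.

For (c), we may multiply both $e$ and $e'$ by $\#\Stab(Y)$. By (a), the degree of $eY$ with respect to a polarization is then $e^{2\dim Y}\deg Y/\#\Stab(Y)$. The same formula holds for $e'$, so $e=e'$.
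\end{proof}

The divisor $\Theta\subset J$ defines a principal polarization, so its stabilizer is trivial. As $\Theta$ is a sum of $g-1$ copies of $C$, the stabilizer of $C$ is trivial as well.

\subsection{Zilber--Pink with parameters}\label{sec:ZP}
For a point or subvariety $Z$ of an abelian variety, let $H(Z)$ be the smallest algebraic subgroup containing $Z$, and put $\ell(Z)=\dim H(Z)$.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{OAI26}, \cite{BD22}}]\label{thm:ZP}
Let $Z$ be a subvariety of a complex abelian variety. The points $z\in Z(\C)$ with $\ell(z)<\ell(Z)-\dim Z$ are not Zariski dense in $Z$.
\end{thm}

This is usually stated for $Z$ lying in no proper algebraic subgroup. One reduces to that case by a torsion translation, which does not change $\ell$.

We need a version in which a subgroup of finite rank varies along a sequence. Fix a countable algebraically closed field $k\subset\C$ over which the varieties under consideration, and the point $o$, are defined. All abelian varieties below are defined over $k$. Their algebraic subgroups and homomorphisms over any larger field are then also defined over $k$.

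Fix a nonprincipal ultrafilter on the positive integers. We say that a property holds for \emph{almost all} $i$ if it holds on a set in the ultrafilter. Let $\Omega$ be the corresponding ultrapower of $\C$, which is algebraically closed. For a projective variety $Y$ over $k$, a point $z\in Y(\Omega)$ is represented by a sequence of points $z^{(i)}\in Y(\C)$. It lies in a closed subset defined over $k$ exactly when almost all $z^{(i)}$ do.

Let $F$ be an algebraically closed field with $k\subset F\subset\Omega$. The \emph{locus} of $z$ over $F$ is the smallest closed subset of $Y$ defined over $F$ that contains $z$. It is irreducible, of dimension $\trdeg F(z)/F$. We call $z$ \emph{generic in $Y$ over $F$} if its locus is $Y$.

For an abelian variety $A$ and $z\in A(\Omega)$, let $\ell^*(z)$ be the value taken by $\ell(z^{(i)})$ for almost all $i$, and set
\[
\delta(z)=\trdeg k(z)/k-\ell(z)+\ell^*(z).
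\]

\begin{lem}\label{lem:delta}
We have $\delta(z)\ge0$.
\end{lem}

\begin{proof}
Let $Z$ be the locus of $z$ over $k$, so that $\ell(Z)=\ell(z)$. The set of points in Theorem \ref{thm:ZP} is stable under $\Aut(\C/k)$. Its closure is therefore a proper closed subset of $Z$ defined over $k$, and almost all $z^{(i)}$ lie outside it. Hence $\ell^*(z)\ge\ell(z)-\dim Z$.
\end{proof}

Let $a$ and $b$ be complex points of two abelian varieties. We say that $a$ \emph{depends on} $b$ if a positive multiple of $a$ is the image of $b$ under a homomorphism. A tuple of points depends on $b$ if each of its entries does.

\begin{prop}\label{prop:param}
Let $P$ be an abelian variety and let $p\in P(\Omega)$. There is a countable algebraically closed field $F$, with $k\subset F\subset\Omega$, that has the following property.

Let $A,A'$ be abelian varieties, let $z\in A(\Omega)$, and let $Z$ be the locus of $z$ over $F$. Let $\Phi^{(i)}\colon A\to A'$ be homomorphisms such that $\Phi^{(i)}(z^{(i)})$ depends on $p^{(i)}$ for almost all $i$. Then for almost all $i$,
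\[
\dim\Phi^{(i)}(B(Z))\le\dim Z.
\]
\end{prop}

\begin{proof}
For a point $(q,u)$ of a product $Q\times A$, the group $H(q,u)$ projects onto $H(q)$. Therefore
\begin{equation}\label{eq:relative}
\ell(q,u)-\ell(q)=\dim\bigl(H(q,u)\cap(0\times A)\bigr).
\end{equation}

Consider all points $q=(p,p')$, where $p'$ is an $\Omega$-point of some abelian variety. By Lemma \ref{lem:delta}, we can choose one for which the integer $\delta(q)$ is minimal. Let $F$ be the algebraic closure of $k(q)$ in $\Omega$.

Given $z$ as in the statement, choose $a\in Z(F)$, and put $q'=(q,a)$ and $u=z-a$. We have $H(q'^{(i)})\subset H(q')$ for almost all $i$, so \eqref{eq:relative} gives
\[
\ell^*(q')-\ell^*(q)\le\ell(q')-\ell(q).
\]
Since $a$ is algebraic over $k(q)$, it follows that $\delta(q')\le\delta(q)$. By minimality,
\begin{equation}\label{eq:minimal}
\delta(q',u)\ge\delta(q)\ge\delta(q').
\end{equation}

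We compare the three terms of $\delta(q',u)$ with those of $\delta(q')$. The transcendence degree increases by $\dim Z$. Next, $u$ lies in $B(Z)$, and $H(q',u)$ contains the locus $\{q'\}\times(Z-a)$ of $(q',u)$ over $F$. So $H(q',u)\cap(0\times A)=0\times B(Z)$, and $\ell$ increases by $\dim B(Z)$.

Finally, for almost all $i$ there are an integer $e_i\ge1$ and a homomorphism $\psi_i\colon P\to A'$ with
\[
e_i\Phi^{(i)}(u^{(i)})=\psi_i(p^{(i)})-e_i\Phi^{(i)}(a^{(i)}).
\]
This linear relation holds on all of $H(q'^{(i)},u^{(i)})$. The intersection of that group with $0\times A$ is therefore contained in $B(Z)\cap\ker(e_i\Phi^{(i)})$. By \eqref{eq:relative}, $\ell^*$ increases by at most $\dim B(Z)-\dim\Phi^{(i)}(B(Z))$. Inserting these three comparisons in \eqref{eq:minimal} proves the proposition.
\end{proof}

The countability of $F$ is used as follows.

\begin{lem}\label{lem:avoid}
Let $X$ be an irreducible projective curve over $k$. There are sets $S_i\subset X(\C)$ with $\#S_i\le i$ such that every sequence with $x^{(i)}\in X(\C)\setminus S_i$ represents a point that is generic in $X$ over $F$.
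\end{lem}

\begin{proof}
Enumerate $X(F)$ as $b_1,b_2,\dots$, choose representing sequences, and let $S_i=\{b_1^{(i)},\dots,b_i^{(i)}\}$. Then $x^{(i)}\ne b_j^{(i)}$ for all $i\ge j$. Hence $x\notin X(F)$, and the locus of $x$ is $X$.
\end{proof}

\section{Bounds on dimensions}

In this section $A$ is an abelian variety of dimension $g\ge2$, the curve $X\subset A$ is irreducible and generates $A$, and $D\subset A$ is an ample prime divisor. Thus $X\times D$ has dimension $g$ and generates $A^2$. For $m\ge1$, define
\[
\phi_m\colon A^2\to A,\qquad\phi_m(x,y)=mx+y.
\]
The strict inequality in part (b) below is what rules out partial linear relations between Weierstrass points.

\begin{lem}\label{lem:dim}
Let $N\subset A^2$ be an abelian subvariety and let $\pi\colon A^2\to A^2/N$ be the quotient map. The following hold for all sufficiently large $m$.
\begin{itemize}
\item[(a)] If $\pr_1(N)=A$, then $\phi_m(N)=A$.
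\item[(b)] If $N\ne0$ and $N\ne A^2$, then $\dim\phi_m(N)+\dim\pi(X\times D)>g$.
\end{itemize}
\end{lem}

\begin{proof}
In (a), the linear maps $\pr_1+m^{-1}\pr_2\colon\Lie N\to\Lie A$ converge to a surjective map. They are therefore surjective for large $m$.

For (b), put $N_1=\pr_1(N)$. Suppose first that $N_1=A$. The variety $\pi(X\times D)$ generates $A^2/N\ne0$, so it has positive dimension, and the inequality follows from (a).

Now suppose that $N_1\ne A$. Let $N_2$ be the identity component of $\{y:(0,y)\in N\}$, and put $b=\max(1,\dim N_2)$. We have $N_2\subset\phi_m(N)$. Also $\phi_m(N)=0$ for at most one $m$, since $\ker\phi_m\cap\ker\phi_{m'}$ is finite when $m\ne m'$. Hence $\dim\phi_m(N)\ge b$ for large $m$.

The dimension of $\pi(0\times D)$ is that of the image of $D$ in $A/N_2$. This is $g-1$ if $N_2=0$, and it is $g-\dim N_2$ otherwise, by \eqref{eq:ample}. In both cases it equals $g-b$. Under the map $A^2/N\to A/N_1$, the variety $\pi(X\times D)$ maps onto the image of $X$, which is a curve because $X$ generates $A$. Every fiber contains a translate of $\pi(0\times D)$. So $\dim\pi(X\times D)\ge g-b+1$, which proves (b).
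\end{proof}

\section{Multiple Weierstrass points}

\subsection{A curve and an ample divisor}
Let $A,X,D$ be as in Section 3, and defined over $k$. Fix $p\in P(\Omega)$ and a field $F$ as in Proposition \ref{prop:param}. From now on, loci and generic points are taken over $F$.

\begin{defn}
A point $z=(x,y)\in(X\times D)(\Omega)$ is \emph{admissible}, with \emph{multiplier} a sequence of positive integers $m=(m^{(i)})$, if
\begin{itemize}
\item $x$ is generic in $X$;
\item $m^{(i)}\to\infty$;
\item $m^{(i)}x^{(i)}+y^{(i)}$ depends on $p^{(i)}$ for almost all $i$.
\end{itemize}
\end{defn}

We omit the index $i$ from multipliers. A statement involving them is meant to hold for almost all $i$. In particular, Lemma \ref{lem:dim} applies to any multiplier and any fixed $N$.

\begin{prop}\label{prop:dichotomy}
Let $z_j=(x_j,y_j)$, for $1\le j\le s$, be admissible with multipliers $m_j$. Then one of the following holds.
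\begin{itemize}
\item[(a)] The point $(z_1,\dots,z_s)$ is generic in $(X\times D)^s$.
\item[(b)] There are indices $j<l$, an integer $e\ge1$ and isogenies $\alpha,\beta$ of $A$, all independent of $i$, such that
\[
ex_l-\alpha x_j\in A(F),\qquad ey_l-\beta y_j\in A(F),\qquad m_l\alpha=m_j\beta.
\]
\end{itemize}
\end{prop}

\begin{proof}
Let $Z$ be the locus of $(z_1,\dots,z_s)$, let $B=B(Z)\subset(A^2)^s$, and let $\Phi=\phi_{m_1}\times\dots\times\phi_{m_s}$. Proposition \ref{prop:param} gives
\begin{equation}\label{eq:ZPused}
\dim\Phi(B)\le\dim Z.
\end{equation}
We use induction on $s$. If $s=1$, then $\pr_1(B)=B(X)=A$. By Lemma \ref{lem:dim}(a) and \eqref{eq:ZPused} we have $\dim Z\ge g$, so $Z=X\times D$.

Let $s\ge2$. By induction, we may assume that $z'=(z_1,\dots,z_{s-1})$ is generic in $(X\times D)^{s-1}$. We also know that $z_s$ is generic in $X\times D$. In particular $B$ projects onto $(A^2)^{s-1}$. Let $N$ be the identity component of $\{v\in A^2:(0,v)\in B\}$, and let $\pi\colon A^2\to A^2/N$ be the quotient map.

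\emph{Step 1: either $N=A^2$ or $N=0$.} The image of $B$ in $(A^2)^{s-1}\times(A^2/N)$ projects to the first factor by an isogeny. Hence there are $e\ge1$ and a homomorphism $\psi\colon(A^2)^{s-1}\to A^2/N$ with $e\pi(v)=\psi(v')$ for all $(v',v)\in B$. As $Z$ lies in the translate of $B$ by an $F$-point, we obtain
\begin{equation}\label{eq:linear}
e\pi(z_s)-\psi(z')\in(A^2/N)(F).
\end{equation}
So $\pi(z_s)$ is algebraic over $F(z')$, and therefore
\[
\trdeg F(z',z_s)/F(z')\le\trdeg F(z_s)/F(\pi(z_s))=g-\dim\pi(X\times D).
\]
On the other hand, $\Phi(B)\subset A^{s-1}\times A$ projects onto $A^{s-1}$ and contains $0\times\phi_{m_s}(N)$. Combining these facts with \eqref{eq:ZPused} gives
\begin{equation}\label{eq:chain}
(s-1)g+\dim\phi_{m_s}(N)\le\dim\Phi(B)\le\dim Z\le sg-\dim\pi(X\times D).
\end{equation}
By Lemma \ref{lem:dim}(b), either $N=A^2$ or $N=0$. In the first case \eqref{eq:chain} gives $\dim Z=sg$, which is (a). We assume from now on that $N=0$.

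\emph{Step 2: a relation between the multipliers.} Write the restriction of $\psi$ to the $j$th factor as
\[
\psi_j(x,y)=(\alpha_jx+\gamma_jy,\ \eta_jx+\beta_jy),
\qquad\alpha_j,\beta_j,\gamma_j,\eta_j\in\End(A).
\]
By \eqref{eq:chain} we have $\dim\Phi(B)=(s-1)g$, so $\Phi(B)\cap(0\times A)$ is finite. For $a\in A$, let $v'\in(A^2)^{s-1}$ have $j$th entry $(a,-m_ja)$ and all other entries zero. Then $(ev',\psi(v'))\in B$, and its image under $\Phi$ is
\[
\bigl(0,\ \phi_{m_s}\psi_j(a,-m_ja)\bigr).
\]
The last coordinate is thus a homomorphism in $a$ with finite image, so it vanishes. This says that
\[
m_s\alpha_j-m_sm_j\gamma_j+\eta_j-m_j\beta_j=0.
\]
Divide by $m_sm_j$ and pass to the limit in $\End(A)\otimes\R$. We find that $\gamma_j=0$, and so
\begin{equation}\label{eq:mult}
m_s\alpha_j+\eta_j=m_j\beta_j\qquad(1\le j<s).
\end{equation}

\emph{Step 3: only one index occurs.} Take loci in the first coordinate of \eqref{eq:linear}. Since $z'$ is generic, the curve $eX$ is a translate of $\alpha_1X+\dots+\alpha_{s-1}X$. Each summand with $\alpha_j\ne0$ is a curve. If there were two such summands, then $eX$ would have infinite stabilizer and would be a translate of an elliptic curve. This is impossible, as $eX$ generates $A$ and $g\ge2$. Hence $\alpha_j\ne0$ for exactly one $j$. Since $\alpha_jX$ generates $A$, the map $\alpha_j$ is an isogeny.

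For $j'\ne j$, equation \eqref{eq:mult} reads $\eta_{j'}=m_{j'}\beta_{j'}$. It holds for infinitely many values of $m_{j'}$, so $\eta_{j'}=\beta_{j'}=0$. For the index $j$, the endomorphism $m_s\alpha_j+\eta_j$ is an isogeny once $m_s$ is large, so $\beta_j$ is an isogeny by \eqref{eq:mult}.

Now take loci in the second coordinate of \eqref{eq:linear}. The divisor $eD$ is a translate of $\eta_jX+\beta_jD$. By \eqref{eq:ample} this forces $\eta_j=0$. Equations \eqref{eq:linear} and \eqref{eq:mult} now give (b), with $l=s$, $\alpha=\alpha_j$ and $\beta=\beta_j$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}
We specialize to $(A,X,D)=(J,C,\Theta)$. Let $\Gamma_i\subset\Pic(C)$ be a sequence of subgroups, and suppose that every element of $\kappa(\Gamma_i)$ depends on $p^{(i)}$. If the $\Gamma_i$ have rank at most $r$, we can arrange this by taking $P=J^r$ and letting the entries of $p^{(i)}$ span $\kappa(\Gamma_i)\otimes\Q$.

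\begin{thm}\label{thm:generic}
For $1\le j\le s$, let $L_j^{(i)}\in\Gamma_i$ be line bundles whose degrees tend to infinity with $i$. Let $x_j^{(i)}\in W(L_j^{(i)})$ have residual point $y_j^{(i)}$, and suppose that each $x_j\in C(\Omega)$ is generic. Then either $(x_j,y_j)_{1\le j\le s}$ is generic in $(C\times\Theta)^s$, or there are $j<l$ and $\sigma\in\Aut(C)$ such that
\[
x_l^{(i)}=\sigma(x_j^{(i)})\quad\text{and}\quad L_l^{(i)}\cong\sigma_*L_j^{(i)}\quad\text{for almost all }i.
\]
\end{thm}

\begin{proof}
By \eqref{eq:residual}, the point $(x_j,y_j)$ is admissible with multiplier $m_j^{(i)}=h^0(L_j^{(i)})$. So we may assume that we are in case (b) of Proposition \ref{prop:dichotomy}.

Put $a=ex_l-\alpha x_j\in J(F)$. Taking loci gives $eC=\alpha C+a$. Since $C$ has trivial stabilizer, Lemma \ref{lem:stab}(a) shows that $x\mapsto ex$ and $x\mapsto\alpha x+a$ both map $C$ birationally onto this curve. Hence there is an automorphism $\sigma$ of $C$ with
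\[
e\sigma(x)=\alpha x+a\qquad\text{for all }x\in C.
\]
It is defined over $k$, because $\Aut(C)$ is finite. Taking differences shows that $\alpha=e\sigma_*$, where $\sigma_*$ is the induced automorphism of $J$. Also $ex_l=e\sigma(x_j)$, and $x_l$ is generic, so $x_l=\sigma(x_j)$ by Lemma \ref{lem:stab}(a).

The relation $m_l\alpha=m_j\beta$ shows that the endomorphism $\beta\sigma_*^{-1}$ is the positive rational number $e'=em_l/m_j$. Hence $e'$ is an integer. Let $\tilde y^{(i)}\in\Theta$ be the residual point of the Weierstrass point $\sigma(x_j^{(i)})$ of $\sigma_*L_j^{(i)}$. Then $\tilde y=\sigma_*y_j+(g-1)\sigma(o)$. Since $y_j$ is generic in $\Theta$ by the case $s=1$, so is $\tilde y$, and likewise $y_l$. Moreover
\[
b=ey_l-e'\tilde y\in J(F).
\]
Taking loci gives $e\Theta=e'\Theta+b$. By Lemma \ref{lem:stab}(c) we have $e=e'$, and so $m_l=m_j$. Since $\Theta$ has trivial stabilizer, part (b) of that lemma gives $b=0$, and part (a) then gives $y_l=\tilde y$.

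Thus $(m_l,x_l,y_l)=(m_j,\sigma(x_j),\tilde y)$. These triples determine $L_l^{(i)}$ and $\sigma_*L_j^{(i)}$ respectively, so the two bundles agree for almost all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that no integer $c$ works. Then for each $i$ there is a group $\Gamma_i$ of rank at most $r$ with more than $i$ multiple $(\Gamma_i,i)$-Weierstrass points. Choose $p$ as above, then $F$ by Proposition \ref{prop:param}, and then sets $S_i\subset C$ by Lemma \ref{lem:avoid}. For each $i$, choose a multiple $(\Gamma_i,i)$-Weierstrass point $x^{(i)}\notin S_i$. The point $x\in C(\Omega)$ is generic. One of the following two cases holds for almost all $i$.

In the first case, $x^{(i)}$ has weight at least two for some $L^{(i)}\in\Gamma_i$ of degree at least $i$. Let $y^{(i)}$ be the residual point. By Lemma \ref{lem:weight}, $(x,y)$ lies in the proper closed subset $\{\omega\ge2\}$ of $C\times\Theta$, which is defined over $k$. This contradicts Theorem \ref{thm:generic} with $s=1$.

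In the second case, $x^{(i)}$ is a Weierstrass point of two distinct bundles $L_1^{(i)},L_2^{(i)}\in\Gamma_i$ of degree at least $i$. Apply Theorem \ref{thm:generic} with $s=2$ and $x_1=x_2=x$. The resulting point of $(C\times\Theta)^2$ is not generic. So there is $\sigma\in\Aut(C)$ with $\sigma(x)=x$ and $L_2^{(i)}\cong\sigma_*L_1^{(i)}$ for almost all $i$. As $x$ is generic, $\sigma$ is the identity. Hence the two bundles agree, which is again a contradiction.
\end{proof}

\section{Applications}

We first count Weierstrass points, and then use Section 4 to prove the results on linear independence and on general divisors.

\begin{proof}[Proof of Corollary \ref{cor:count}]
Let $S$ be the finite exceptional set in Corollary \ref{cor:powers}. For $nd\ge2g-1$, formula \eqref{eq:plucker} gives
\[
\#W(L^n)=g(nd-g+1)^2-\sum_{x\in S}\max\bigl(w_{L^n}(x)-1,0\bigr).
\]
It suffices to show that $w_{L^n}(x)$ is eventually periodic in $n$ for each fixed $x$. By Lemma \ref{lem:weight} it equals $\omega(x,E_n)$, where
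\[
E_n=L(-dx)^{n}\otimes\OO((g-1)x).
\]
The function $\omega(x,\cdot)$ is bounded and upper semicontinuous. By Faltings's theorem \cite{Fal94}, a closed subset of $J$ meets a finitely generated subgroup in a finite union of cosets of subgroups. Apply this to the cyclic group generated by $L(-dx)$. For each $t$, the set of $n$ with $\omega(x,E_n)\ge t$ is then the union of a finite set and finitely many arithmetic progressions, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
Suppose that for each $i$ the assertion with $c=i$ fails for some groups $\Gamma_i$ and $\Lambda_i$. Let $P=J^r\times G^r$, and choose $p^{(i)}$ so that all elements of $\kappa(\Gamma_i)$ and of $\Lambda_i$ depend on it. Take $F$ and $S_i\subset C$ as in Proposition \ref{prop:param} and Lemma \ref{lem:avoid}.

The assertion fails in particular for $S=S_i$. So there are $(\Gamma_i,i)$-Weierstrass points $x_1^{(i)},\dots,x_s^{(i)}\notin S_i$ in distinct $\Aut(C)$-orbits, with $V$-images $v_j^{(i)}$, and endomorphisms $\lambda_j^{(i)}$, not all zero, such that
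\[
\sum_j\lambda_j^{(i)}v_j^{(i)}\in\Lambda_i.
\]
For each $x_j^{(i)}$ choose a bundle in $\Gamma_i$ of degree at least $i$ of which it is a Weierstrass point. Let $y_j$ and $m_j$ be the resulting residual points and multipliers. By Theorem \ref{thm:generic}, the tuple $(x_j,y_j)_j$ is generic in $(C\times\Theta)^s$.

Regard $V$ as a curve in $J\times G$. The locus $Z$ of $(x_j,v_j,y_j)_j$ lies in $(V\times\Theta)^s$ and has dimension at least $sg$. Hence
\[
Z=(V\times\Theta)^s,\qquad\dim Z=sg,\qquad B(Z)=(B(V)\times J)^s.
\]
Define $\Phi^{(i)}\colon(J\times G\times J)^s\to J^s\times G$ by
\[
\Phi^{(i)}\bigl((a_j,b_j,a_j')_j\bigr)=\Bigl((m_j^{(i)}a_j+a_j')_j,\ \sum_j\lambda_j^{(i)}b_j\Bigr).
\]
Its value at $(x_j^{(i)},v_j^{(i)},y_j^{(i)})_j$ depends on $p^{(i)}$. By the hypothesis on $V$, the group $B(V)$ projects onto $G$. So $\Phi^{(i)}(B(Z))=J^s\times\sum_j\lambda_j^{(i)}G$, which has dimension greater than $sg$. This contradicts Proposition \ref{prop:param}.
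\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pic}]
In Theorem \ref{thm:indep}, let $G=J$, let $V$ be the graph of $C\subset J$, let $\Gamma$ be generated by $L$, and let $\Lambda=\kappa(\Gamma)$. Add to $S$ the boundedly many Weierstrass points of the positive powers of $L$ of degree less than $c$. Suppose that $\OO(\sum_j\lambda_jx_j)\cong L^b$ with integers $\lambda_j$ and $b$. Applying $\kappa$ gives $\sum_j\lambda_jx_j\in\Lambda$, so all $\lambda_j$ vanish. Comparing degrees gives $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:divisor}]
We apply Proposition \ref{prop:dichotomy} to $X$ and the divisor $-D$, with $P=0$. Take $F$ and $S_i\subset X$ as before. Suppose that infinitely many points of $X$ violate the conclusion. For each $m\in M$, only finitely many $x\in X$ have $mx\in D$. So we can choose a violating point $x^{(i)}\notin S_i$ such that every $m\in M$ with $mx^{(i)}\in D$ exceeds $i$. For any choice of such integers $m^{(i)}$, the sequence $(x^{(i)},-m^{(i)}x^{(i)})$ is admissible with multiplier $m$.

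The pairs $(x,y)$ of smooth points of $X$ and $-D$ with $T_xX\not\subset T_y(-D)$ form an open subset of $X\times(-D)$ defined over $k$. It is nonempty, because the sum map $X\times(-D)\to A$ is surjective by \eqref{eq:ample}, and hence generically smooth. By the case $s=1$ of Proposition \ref{prop:dichotomy}, smoothness or transversality cannot fail for almost all $i$.

It follows that, for almost all $i$, there are distinct $m_1^{(i)},m_2^{(i)}\in M$ that both send $x^{(i)}$ into $D$. This gives two admissible points with the same first coordinate, so case (b) of Proposition \ref{prop:dichotomy} holds. Since $(e-\alpha)x\in A(F)$ and $X$ generates $A$, we have $\alpha=e$. Then $\beta$ is multiplication by the integer $e'=em_2/m_1$. Taking loci in the relation $ey_2-e'y_1\in A(F)$ shows that $eD$ is a translate of $e'D$. By Lemma \ref{lem:stab}(c) we have $e=e'$. Hence $m_1=m_2$, a contradiction.
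\end{proof}

\end{document}
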